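\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\tr}{\mathsf{tr}\,}
\newcommand{\diag}{\mathsf{diag}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bPsi}{\bm{\Psi}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{The Optimal Mutual Information Inequality\\ and a Matrix-Valued Entropy Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
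\maketitle

\begin{abstract}
Rioul derived Shannon's entropy power inequality (EPI) from a mutual information inequality (MII): for Gaussian $Z$, the quantity $I(X+Z;Z)$ is convex under covariance-preserving sums of independent vectors. We show that this is a consequence of an inequality between matrices. For every random vector $X$ we construct the covariance matrix of a Gaussian vector that has the same mutual information as $X$. This matrix is superadditive in the positive semidefinite order, and it satisfies a data processing inequality under every linear map. No density or moment is assumed. It follows that $1/(e^{2I(X+Z;Z)/n}-1)$ is concave under covariance-preserving sums. This form of the MII is optimal for all values of the individual mutual informations, and we determine its equality cases. In the limit of large noise we obtain a matrix-valued entropy power, whose determinant gives the differential entropy and for which the EPI holds as a matrix inequality. Both matrix inequalities extend to sums over arbitrary families of subsets.
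\end{abstract}

\begin{IEEEkeywords}
Entropy power inequality (EPI), mutual information inequality (MII), Fisher information matrix, de Bruijn's identity, Gaussian comparison, positive semidefinite order.
\end{IEEEkeywords}

\section{Introduction}

The entropy power inequality (EPI) was stated by Shannon~\cite{Shannon} and proved by Stam~\cite{Stam} and Blachman~\cite{Blachman}. It says that $N(X)=e^{2h(X)/n}/(2\pi e)$ is superadditive on independent random $n$-vectors. Their proof integrates a Fisher information inequality (FII) along a Gaussian perturbation. Rioul~\cite[Thm.~1]{Rioul} placed the EPI and the FII at the two ends of one family. His mutual information inequality (MII) reads
\begin{equation}\label{mii}
I\Bigl(\sum_i a_iX_i+Z;Z\Bigr)\le\sum_i a_i^2\,I(X_i+Z;Z)\qquad\Bigl(\sum_i a_i^2=1\Bigr),
\end{equation}
where the $X_i$ are independent with finite covariances and $Z$ is an independent Gaussian vector. Small $Z$ gives the FII, and large $Z$ gives the EPI, both in linearized form.

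At either end, a rescaling of the $X_i$ turns the linearized inequality into an optimal one. This fails at a fixed noise level, because $I(X+Z;Z)$ obeys no scaling law in $X$ alone. Indeed, \eqref{mii} is never tight when the informations on its right side differ. There is also a difference between the two ends. The FII has the matrix form~\cite{Papathanasiou,Zamir}
\begin{equation}\label{mfii}
\J(X_1+X_2)^{-1}\ge\J(X_1)^{-1}+\J(X_2)^{-1},
\end{equation}
which is an equality for all Gaussian vectors. The EPI is a scalar inequality, and is tight only for Gaussian vectors with proportional covariances.

The EPI has been extended in several directions. Costa~\cite{Costa} and Courtade~\cite{Courtade} strengthened it when a summand is Gaussian. Sums over subsets were treated in~\cite{ABBN,MB,MG}. Zamir and Feder~\cite{ZF} allowed linear transformations of independent variables, and Anantharam, Jog and Nair~\cite{AJN} unified this with the Brascamp--Lieb inequalities. The result closest to ours is the Gaussian comparison theorem of Aras and Courtade~\cite{AC}, recalled in Section~\ref{sec-epi}; see~\cite{ANT} for a recent counterpart for relative entropy. All of these are inequalities between scalars, including the one of~\cite{ZF}, which is sometimes called the matrix EPI~\cite{RZ}.

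In this paper we extend~\eqref{mfii} to every noise level, up to and including the EPI. The results are as follows.
\begin{itemize}
\item The MII has a matrix form, valid for all random vectors and all linear maps (Theorem~\ref{th-matrix}). For sums, it is an equality for all Gaussian summands.
\item With $\mu(X)=1/(e^{\frac2nI(X+Z;Z)}-1)$, inequality~\eqref{mii} improves to
\begin{equation}\label{mpi}
\mu\Bigl(\sum_i a_iX_i\Bigr)\ge\sum_i a_i^2\,\mu(X_i).
\end{equation}
No better bound in terms of the numbers $I(X_i+Z;Z)$ is possible (Theorem~\ref{th-scalar}).
\item There is a matrix $\N(X)$ with $|\N(X)|^{1/n}=N(X)$ such that $\N(X_1+X_2)\ge\N(X_1)+\N(X_2)$ (Theorem~\ref{th-epi}).
\item These inequalities extend to arbitrary families of subsets (Theorem~\ref{th-subsets}).
\end{itemize}
Unlike the proof in~\cite{Rioul}, ours uses Fisher information. Its main ingredient is an order-preserving differential equation for the noise covariance.

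Section~\ref{sec-tools} recalls the classical tools and removes their moment assumptions. Section~\ref{sec-matrix} proves the matrix MII, and Section~\ref{sec-scalar} deduces~\eqref{mpi}. Sections~\ref{sec-epi} and~\ref{sec-subsets} treat entropy power and subsets. Section~\ref{sec-open} lists what remains open.

\subsection{Notations}
Logarithms are natural. For symmetric matrices, $\A\le\B$ (resp.\ $\A<\B$) means that $\B-\A$ is positive semidefinite (resp.\ definite). The determinant is written $|\A|$. If $\B,\C>0$, then
\begin{equation}\label{schur}
\A^\top\C\A\le\B^{-1}\iff\A\B\A^\top\le\C^{-1},
\end{equation}
since both say that $\C^{1/2}\A\B^{1/2}$ has operator norm at most one. In particular, if $\A$ has full row rank,
\begin{equation}\label{schur2}
\A^\top(\A\B\A^\top)^{-1}\A\le\B^{-1}.
\end{equation}

If $Y$ has density $p$, its score is $\rho_Y=\nabla p/p$ and its Fisher information matrix is $\J(Y)=\Cov(\rho_Y(Y))$. Conditional covariance matrices are averaged over the conditioning variable. The symbol $Z_\K$ denotes a centered Gaussian vector of covariance $\K\ge0$, independent of the other vectors in the expression. We write
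\[
I_X(\T)=I(X+Z_\T;Z_\T)\in[0,+\infty],\qquad X^\eps=X+Z_{\eps\I}.
\]

\section{Earlier Tools Revisited}\label{sec-tools}

The facts in this section are known for sufficiently regular $X$. We give the arguments needed to apply them to an arbitrary random vector.

\subsection{Mutual Information}

\begin{lemma}\label{lem-mi}
Let $\T,\K,\K'\ge0$ and let $W$ be independent of $X$. Then
\begin{gather}
I_{X+W}(\T)\le I_X(\T),\qquad I_{\A X}(\A\T\A^\top)\le I_X(\T),\label{dpi}\\
I_X(\K+\K')=I_X(\K)+I_{X+Z_\K}(\K').\label{chain}
\end{gather}
As $\K\to0$, $I_{X+Z_\K}(\T)$ tends to $I_X(\T)$. So does $I_{X+Z_\K}(\T-\K)$, provided $\K\le\T$.
\end{lemma}

\begin{proof}
The inequalities~\eqref{dpi} are instances of data processing. For independent Gaussian $Z,Z'$ of covariances $\K,\K'$, the left side of~\eqref{chain} equals $I(X+Z+Z';Z,Z')$. By the chain rule this is $I(X+Z+Z';Z')+I(X+Z;Z)$. The two quantities in the last assertion are at most $I_X(\T)$, by~\eqref{dpi} and~\eqref{chain}. Their lower limits are at least $I_X(\T)$, because mutual information is lower semicontinuous under weak convergence of the joint law~\cite{Posner}.
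\end{proof}

If $\K>0$, the last term of~\eqref{chain} is at most $I_{Z_\K}(\K')=\frac12\log|\I+\K^{-1}\K'|$. Hence $I_X(\T)$ is finite either for all $\T>0$ or for none. In the first case we call $X$ \emph{regular}. The vector $X^\eps$ is always regular. Regularity is preserved by surjective linear maps, by adding an independent vector, and by concatenating independent regular vectors.

\subsection{De Bruijn's Identity}

For $\K>0$ put $\J_X(\K)=\J(X+Z_\K)$.

\begin{lemma}\label{lem-debruijn}
For every $X$, the function $\J_X$ is locally Lipschitz on $\{\K>0\}$, and $0<\J_X(\K)\le\K^{-1}$. If $X$ is regular, then $\J_X(\K)<\K^{-1}$. Along any $C^1$ path with $0<\K(t)\le\K(0)=\T$,
\begin{equation}\label{debruijn}
I_{X+Z_{\K(t)}}\bigl(\T-\K(t)\bigr)=-\frac12\int_0^t\tr\bigl(\J_X(\K(s))\,\dot\K(s)\bigr)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the density of $Z=Z_\K$ and let $Y=X+Z$. The density $p(y)=\E\gamma(y-X)$ is positive and smooth in $(\K,y)$. For each multi-index $\alpha$,
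\begin{equation}\label{ratio}
\frac{\partial^\alpha p}{p}(Y)=\E\Bigl(\frac{\partial^\alpha\gamma}{\gamma}(Z)\Bigm|Y\Bigr).
\end{equation}
Thus each moment of these ratios is locally bounded in $\K$. The derivative of $p$ with respect to $\K$ in a direction $\V$ is $\frac12\tr(\V\nabla^2p)$. The derivative of $\partial_ip\,\partial_jp/p$ is therefore $p$ times a polynomial in the ratios~\eqref{ratio}, with coefficients $O(\|\V\|)$. Its $L^1(dy)$ norm is $O(\|\V\|)$, locally uniformly in $\K$. This proves the Lipschitz property.

Since $p$ cannot be invariant under translation along a line, $\J_X(\K)>0$. By~\eqref{ratio},
\begin{equation}\label{complementary}
\J_X(\K)=\K^{-1}-\K^{-1}\Cov(Z|Y)\K^{-1}.
\end{equation}
Suppose $v^\top\Cov(Z|Y)v=0$ with $v\ne0$. Then $v^\top X$ is constant given $Y$. The conditional law of $X$ is equivalent to its unconditional law, so $v^\top X$ is constant. Then $Y$ determines $v^\top Z$, and $X$ is not regular.

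For bounded $X$, the left side of~\eqref{debruijn} is $h(X+Z_\T)-h(X+Z_{\K(t)})$, and~\eqref{debruijn} follows from de Bruijn's identity $\nabla_\K h(X+Z_\K)=\frac12\J_X(\K)$~\cite{PV,Rioul}. In general, let $B$ be the indicator of $\|X\|\le R$, let $\delta=P(B=0)$, and let $X_R$ have the law of $X$ given $B=1$. We let $R\to\infty$ in the identity for $X_R$.

On the left, write $Z'=Z_{\T-\K}$. The informations $I(Y+Z';Z')$ and $I(Y+Z';Z'|B)$ differ by at most $H(B)$. The event $B=0$ contributes at most $\delta I_{Z_\K}(\T-\K)$ to the latter. So the left side converges. On the right, the density $p_R$ of $X_R+Z$ and its gradient converge pointwise. By the Cauchy--Schwarz inequality,
\[
\frac{\|\nabla p_R(y)\|^2}{p_R(y)}\le\frac1{1-\delta}\,\E\bigl(\|\K^{-1}(y-X)\|^2\gamma(y-X)\bigr),
\]
and the expectation is integrable in $y$. Hence $\J_{X_R}(\K)\to\J_X(\K)$. The bound $\J_{X_R}(\K)\le\K^{-1}$ lets us pass to the limit in the integral over $s$.
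\end{proof}

\subsection{Data Processing for the Equivalent Covariance}

Define
\begin{equation}\label{phi}
\bPhi_X(\K)=\J_X(\K)^{-1}-\K\ge0\qquad(\K>0).
\end{equation}
This is the covariance of the Gaussian vector that has the same Fisher information matrix as $X$ once $Z_\K$ is added. If $X$ is regular, then $\bPhi_X(\K)>0$. This matrix and its monotonicity were used by Ekrem and Ulukus~\cite{EU} to compare a vector with a Gaussian one at several ordered noise levels. The next lemma restates the data processing inequality for Fisher information~\cite{Zamir}.

\begin{lemma}\label{lem-phi}
The following hold for arbitrary random vectors.
\begin{enumerate}
\item[(i)] If $\A$ has full row rank, then $\bPhi_{\A X}(\A\K\A^\top)\ge\A\bPhi_X(\K)\A^\top$.
\item[(ii)] If $X=(X_i)_i$ has independent blocks, then $\bPhi_X(\diag(\K_i)_i)=\diag(\bPhi_{X_i}(\K_i))_i$.
\item[(iii)] If $\K\le\K'$, then $\bPhi_X(\K)\le\bPhi_X(\K')$.
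\item[(iv)] $\J(X)^{-1}\le\bPhi_X(\K)\le\Cov(X)$, each inequality holding when the outer matrix exists.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=X+Z_\K$. Integration by parts against test functions of $\A Y$ gives $\E(\rho_Y(Y)|\A Y)=\A^\top\rho_{\A Y}(\A Y)$. Hence $\A^\top\J(\A Y)\A\le\J(Y)$, and~\eqref{schur} gives~(i). Property~(ii) holds because the scores of independent blocks are uncorrelated. For $\K<\K'$, apply~(i) and~(ii) to the vector $(X,0)$, with noise covariance $\diag(\K,\K'-\K)$ and $\A=(\I\ \I)$. This gives~(iii), which extends to $\K\le\K'$ by continuity. The bounds in~(iv) are~\eqref{mfii} and the Cram\'er--Rao inequality, both applied to $X+Z_\K$.
\end{proof}

\section{A Matrix Mutual Information Inequality}\label{sec-matrix}

\subsection{Statement and Proof}

\begin{theorem}[Matrix MII]\label{th-matrix}
For every random $n$-vector $X$ and every $\T>0$ there is a matrix $\M_X(\T)\ge0$, depending only on $\T$ and the law of $X$, such that the following hold.
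\begin{enumerate}
\item[(a)] The Gaussian vector of covariance $\M_X(\T)$ has the same mutual information as $X$:
\begin{equation}\label{det}
I_X(\T)=\frac12\log\frac{|\M_X(\T)+\T|}{|\M_X(\T)|}.
\end{equation}
In particular, $\M_X(\T)>0$ if and only if $X$ is regular.
\item[(b)] If $\A$ has full row rank and $\T'\ge\A\T\A^\top$, then
\begin{equation}\label{transformer}
\M_{\A X}(\T')\ge\A\,\M_X(\T)\,\A^\top.
\end{equation}
\item[(c)] If $X=(X_i)_i$ has independent blocks, then $\M_X(\diag(\T_i)_i)=\diag(\M_{X_i}(\T_i))_i$.
\item[(d)] $\J(X)^{-1}\le\M_X(\T)\le\Cov(X)$, each inequality holding when the outer matrix exists. For Gaussian $X$, $\M_X(\T)=\Cov(X)$.
\end{enumerate}
Consequently, for finitely many independent $n$-vectors $X_i$ and any $\T_i>0$,
\begin{equation}\label{mmii}
\M_{\sum_iX_i}\Bigl(\sum_i\T_i\Bigr)\ge\sum_i\M_{X_i}(\T_i).
\end{equation}
If there are at least two summands and all are regular, equality holds in~\eqref{mmii} if and only if they are all Gaussian.
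\end{theorem}

For regular $X$, the matrix $\M_X(\T)$ will be a harmonic mean of $\bPhi_X$ along a path from $\T$ to $0$. The path is the solution of
\begin{equation}\label{flow}
\dot\K=-\K-\K\,\bPhi_X(\K)^{-1}\K,\qquad\K(0)=\T,
\end{equation}
which we call the \emph{flow of $X$ from $\T$}. Equivalently, $\frac d{dt}\K^{-1}=\K^{-1}+\bPhi_X(\K)^{-1}$. By Lemma~\ref{lem-debruijn} the right side is locally Lipschitz on $\{\K>0\}$. The solution is therefore unique and depends continuously on $\T$. We define
\begin{equation}\label{def}
\M_X(\T)^{-1}=\int_0^\infty e^{-t}\,\bPhi_X(\K(t))^{-1}\,dt.
\end{equation}

\begin{lemma}\label{lem-flow}
For regular $X$, the flow exists for all $t\ge0$, the integral~\eqref{def} converges to a positive definite matrix, and~\eqref{det} holds.
\end{lemma}

\begin{proof}
On the maximal interval of existence, write $\bPhi=\bPhi_X(\K(t))$ and
\[
\Q(t)=e^{-t}\K(t)^{-1}=\T^{-1}+\int_0^te^{-s}\,\bPhi_X(\K(s))^{-1}ds.
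\]
Since $-\dot\K=(\bPhi+\K)\bPhi^{-1}\K$ and $\J_X(\K)=(\bPhi+\K)^{-1}$, we have
\[
-\tr\bigl(\J_X(\K)\dot\K\bigr)=\tr(\bPhi^{-1}\K)=\tr(\dot\Q\Q^{-1})=\frac d{dt}\log|\Q|.
\]
By~\eqref{debruijn} and~\eqref{chain},
\begin{equation}\label{logdet}
\frac12\log|\T\Q(t)|=I_{X+Z_{\K(t)}}\bigl(\T-\K(t)\bigr)\le I_X(\T)<\infty.
\end{equation}
So $\Q(t)$ is nondecreasing, is at least $\T^{-1}$, and has bounded determinant. It is therefore bounded. On bounded time intervals, $\K(t)=e^{-t}\Q(t)^{-1}$ then stays in a compact subset of $\{\K>0\}$, which gives global existence. As $t\to\infty$, $\K(t)\to0$ and $\Q(t)$ converges to $\T^{-1}+\M_X(\T)^{-1}$. Lemma~\ref{lem-mi} turns~\eqref{logdet} into~\eqref{det}.
\end{proof}

\begin{lemma}[Comparison of Flows]\label{lem-compare}
Let $X$ and $Y$ be regular, let $\A$ have full row rank equal to the dimension of $Y$, and let $\T'\ge\A\T\A^\top$. Let $\K$ be the flow of $X$ from $\T$, and put
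\[
\HH(t)=\A\K(t)\A^\top,\qquad\bPsi(t)=\A\bPhi_X(\K(t))\A^\top.
\]
Assume that every flow $\K'$ of $Y$ with $\K'(0)>\T'$ satisfies, at each time $t$,
\begin{equation}\label{hyp}
\K'(t)\ge\HH(t)\ \Longrightarrow\ \bPhi_Y(\K'(t))\ge\bPsi(t).
\end{equation}
Then the flow $\K_Y$ of $Y$ from $\T'$ satisfies $\K_Y(t)\ge\HH(t)$ for all $t$, and
\[
\M_Y(\T')\ge\A\M_X(\T)\A^\top.
\]
Equality in the last inequality implies $\bPhi_Y(\T')=\A\bPhi_X(\T)\A^\top$.
\end{lemma}

\begin{proof}
By~\eqref{schur2}, $\A^\top\bPsi^{-1}\A\le\bPhi_X(\K)^{-1}$. Hence
\[
\dot\HH=-\HH-\A\K\,\bPhi_X(\K)^{-1}\K\A^\top\le-\HH-\HH\bPsi^{-1}\HH,
\]
that is, $\frac d{dt}\HH^{-1}\ge\HH^{-1}+\bPsi^{-1}$. Let $\K'$ be the flow of $Y$ from $\T'+\delta\I$ with $\delta>0$, and put $\bm\Delta=\HH^{-1}-\K'^{-1}$. Then $\bm\Delta(0)>0$. As long as $\bm\Delta\ge0$, assumption~\eqref{hyp} gives
\[
\dot{\bm\Delta}\ge\bm\Delta+\bPsi^{-1}-\bPhi_Y(\K')^{-1}\ge0.
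\]
Thus $\bm\Delta$ can never become singular. So $\K'\ge\HH$ and $\bPhi_Y(\K')\ge\bPsi$ at all times. Letting $\delta\to0$ at fixed $t$ gives both inequalities for $\K_Y$. Therefore
\begin{equation}\label{means}
\M_Y(\T')^{-1}=\int_0^\infty e^{-t}\bPhi_Y(\K_Y)^{-1}dt\le\C:=\int_0^\infty e^{-t}\bPsi^{-1}dt.
\end{equation}
Integrating $\A^\top\bPsi^{-1}\A\le\bPhi_X(\K)^{-1}$ against $e^{-t}$ shows that $\C$ is finite and that $\A^\top\C\A\le\M_X(\T)^{-1}$. By~\eqref{schur},
\[
\A\M_X(\T)\A^\top\le\C^{-1}\le\M_Y(\T').
\]
If equality holds, the two integrals in~\eqref{means} agree. Their integrands are ordered and continuous, so they agree at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-matrix}]
\emph{Regular vectors.} Property~(a) is Lemma~\ref{lem-flow}. For~(b), apply Lemma~\ref{lem-compare} with $Y=\A X$. Assumption~\eqref{hyp} holds because $\K'\ge\HH$ implies $\bPhi_Y(\K')\ge\bPhi_Y(\HH)\ge\bPsi$, by Lemma~\ref{lem-phi}(iii) and~(i). For~(c), Lemma~\ref{lem-phi}(ii) shows that the block diagonal matrix formed by the flows of the $X_i$ solves~\eqref{flow} for $X$. Property~(d) follows from Lemma~\ref{lem-phi}(iv) and~\eqref{def}.

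For $\B\ge0$ we have $\bPhi_{X+Z_\B}(\K)=\bPhi_X(\K+\B)+\B\ge\bPhi_X(\K)$. So Lemma~\ref{lem-compare}, with $\A=\I$ and $Y=X+Z_\B$, also gives
\begin{equation}\label{smoothing}
\M_{X+Z_\B}(\T)\ge\M_X(\T).
\end{equation}

\emph{Arbitrary vectors.} By~\eqref{smoothing}, $\M_{X^\eps}(\T)$ decreases to a limit as $\eps\downarrow0$. By Lemma~\ref{lem-mi} this limit satisfies~\eqref{det}. If $X$ is regular, the limit is at least $\M_X(\T)$. It must then equal $\M_X(\T)$, because $|\M^{-1}+\T^{-1}|$ is strictly decreasing in $\M$. We may thus set
\begin{equation}\label{extension}
\M_X(\T)=\lim_{\eps\downarrow0}\M_{X^\eps}(\T)
\end{equation}
for every $X$. Properties~(c) and~(d) pass to the limit. For~(b), choose $c$ with $\A\A^\top\le c\I$. Then~\eqref{smoothing} and the regular case give
\[
\M_{(\A X)^{c\eps}}(\T')\ge\M_{\A(X^\eps)}(\T')\ge\A\M_{X^\eps}(\T)\A^\top,
\]
and we let $\eps\downarrow0$. Inequality~\eqref{mmii} follows from~(b) and~(c) with $\A=(\I\ \cdots\ \I)$.

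\emph{Equality.} Gaussian summands give equality by~(d). Conversely, assume equality for regular summands. Put $Y_i=X_i+Z_{\T_i}$ and $Y=\sum_iY_i$. The last assertion of Lemma~\ref{lem-compare} gives $\J(Y)^{-1}=\sum_i\J(Y_i)^{-1}$. So the invertible matrices $\C_i=\J(Y)\J(Y_i)^{-1}$ sum to $\I$. The vector $\sum_i\C_i\rho_{Y_i}(Y_i)$ then has covariance $\J(Y)$. Its conditional mean given $Y$ is $\rho_Y(Y)$, which has the same covariance. The two vectors thus coincide almost surely. As the densities are positive and smooth,
\[
\rho_Y\Bigl(\sum_iy_i\Bigr)=\sum_i\C_i\rho_{Y_i}(y_i)\qquad\text{for all }(y_i)_i.
\]
Differentiating in two distinct variables shows that $\rho_Y$ is affine. So each $\rho_{Y_i}$ is affine and each $Y_i$ is Gaussian. Dividing characteristic functions shows that $X_i$ is Gaussian.
\end{proof}

\subsection{Insights and Discussions}

\subsubsection{Origin of the Flow}
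Stam and Blachman~\cite{Stam,Blachman} already let each summand determine its own noise level through a differential equation. By~\eqref{complementary}, our equation can be written $\frac d{dt}\K^{-1}=\Cov(X|X+Z_\K)^{-1}$. The precision of the observation thus grows at the rate of the inverse error covariance. The same normalization appears in Eldan's stochastic localization~\cite{Eldan}, with the random posterior covariance. Here the covariance is averaged, so the flow is deterministic and Lemma~\ref{lem-phi} applies along it.

\subsubsection{One Gaussian Substitute for All Linear Maps}
Let the $X_i$ be independent, of any dimensions, and let $Z_i=Z_{\T_i}$. Let the $\widetilde X_i$ be independent Gaussian vectors of covariances $\M_{X_i}(\T_i)$. Then $I(\widetilde X_i+Z_i;Z_i)=I(X_i+Z_i;Z_i)$, and~(a)--(c) give
\[
I\Bigl(\sum_i\A_iX_i+Z;Z\Bigr)\le I\Bigl(\sum_i\A_i\widetilde X_i+Z;Z\Bigr),\qquad Z=\sum_i\A_iZ_i,
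\]
for all matrices $\A_i$. (If $(\A_i)_i$ is not surjective, work in its range.) For scalar $X_i$, the variances of the $\widetilde X_i$ are determined by the informations. In that case this is the optimal form of the MII for linear transformations~\cite[Thm.~2]{Rioul}.

\subsubsection{Costa's Inequality}
With $\A=\I$, property~(b) says that $\M_X(\T)$ is nondecreasing in $\T$. Hence
\[
I_X(\K)\ge\tfrac12\log|\I+\K\M_X(\T)^{-1}|\qquad(0<\K\le\T)
\]
for regular $X$, with equality at $\K=\T$. For $\K=s\T$, Minkowski's determinant inequality gives $e^{\frac2nI_X(s\T)}\ge1-s+s\,e^{\frac2nI_X(\T)}$. This is Costa's EPI~\cite{Costa}.

\section{The Optimal Scalar MII}\label{sec-scalar}

\subsection{Background}

Fix a nonconstant Gaussian $n$-vector $Z$, and let
\[
\mu(X)=\frac1{e^{\frac2nI(X+Z;Z)}-1},
\]
with $\mu(X)=0$ if the information is infinite. Up to normalization, this is the mutual information power of~\cite[Sec.~VII]{Rioul}. It is used there after the two informations have been made equal, a case in which~\eqref{mii} and~\eqref{mpi} coincide.

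For unequal informations, one improvement of~\eqref{mii} is readily available. Apply the conditional EPI to the $X_i$ given $X_i+Z_i$, where the $Z_i$ are independent copies of $Z$. This yields~\eqref{mpi} with $\mu$ replaced by $e^{-2I/n}=\mu/(1+\mu)$. That function of $\mu$ is increasing and strictly concave, and so is $-I=-\frac n2\log(1+1/\mu)$. Thus~\eqref{mpi} implies both bounds, and is strictly stronger unless the informations are all equal.

\subsection{Concavity of the Mutual Information Power}

\begin{theorem}[Optimal MII]\label{th-scalar}
Let $(X_i)_i$ be finitely many independent random $n$-vectors, independent of $Z$, and let $\sum_ia_i^2=1$. Then~\eqref{mpi} holds, that is,
\begin{equation}\label{optimal}
I\Bigl(\sum_ia_iX_i+Z;Z\Bigr)\le\frac n2\log\Biggl(1+\biggl(\sum_i\frac{a_i^2}{e^{\frac2nI(X_i+Z;Z)}-1}\biggr)^{-1}\Biggr).
\end{equation}
Suppose that $\Cov(Z)>0$, that there are at least two summands, and that all $a_i$ are nonzero and all $X_i$ regular. Then equality holds if and only if the $X_i$ are Gaussian and their covariances are either all equal or all proportional to $\Cov(Z)$.
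\end{theorem}

When $\Cov(Z)>0$, a Gaussian vector of covariance $c\,\Cov(Z)$ has $\mu=c$. So~\eqref{optimal} is attained for every choice of the coefficients and of the individual informations. The proof uses the function
\[
m(\M)=\frac{|\M|^{1/n}}{|\I+\M|^{1/n}-|\M|^{1/n}}\qquad(\M\ge0).
\]
It is continuous and nondecreasing, is strictly increasing on $\{\M>0\}$, and vanishes at $0$.

\begin{lemma}\label{lem-concave}
The function $m$ is concave. It is strictly concave on every segment of positive definite matrices that does not consist of multiples of $\I$.
\end{lemma}

\begin{proof}
By continuity and orthogonal invariance, it suffices to differentiate at $\M=\diag(\lambda_k)_k>0$ in a symmetric direction $\V\ne0$. Write $m=1/(e^F-1)$ with $F=\frac1n(\log|\I+\M|-\log|\M|)$. Then
\begin{align*}
F'&=-\frac1n\sum_k\frac{V_{kk}}{\lambda_k(1+\lambda_k)},\\
F''&=\frac1n\sum_{k,l}V_{kl}^2\Bigl(\frac1{\lambda_k\lambda_l}-\frac1{(1+\lambda_k)(1+\lambda_l)}\Bigr)
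\ge\frac1n\sum_k\frac{(1+2\lambda_k)V_{kk}^2}{\lambda_k^2(1+\lambda_k)^2},
\end{align*}
and $F''>0$. Put $y_k=\log(1+1/\lambda_k)$. The mean of the $y_k$ is $F$, and $1/(1+2\lambda_k)=\tanh(y_k/2)$. By the Cauchy--Schwarz inequality and the strict concavity of $\tanh$ on $(0,\infty)$,
\[
F'^2\le F''\cdot\frac1n\sum_k\tanh\frac{y_k}2\le F''\tanh\frac F2=\frac{F''}{1+2m}.
\]
Hence $m''=m(1+m)\bigl((1+2m)F'^2-F''\bigr)\le0$, strictly unless all $\lambda_k$ are equal. A segment that does not consist of multiples of $\I$ contains at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-scalar}]
If $\Cov(Z)>0$, a linear change of coordinates reduces to $\Cov(Z)=\I$. Then $\mu(X)=m(\M_X(\I))$ by~\eqref{det}. Write $\M_i=\M_{X_i}(\I)$. Theorem~\ref{th-matrix}(b),(c) with $\A=(a_i\I)_i$, followed by Lemma~\ref{lem-concave}, gives
\[
\mu\Bigl(\sum_ia_iX_i\Bigr)\ge m\Bigl(\sum_ia_i^2\M_i\Bigr)\ge\sum_ia_i^2\,m(\M_i)=\sum_ia_i^2\mu(X_i).
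\]

Applying~\eqref{transformer} to $a_i\I$ and to its inverse shows that $\M_{a_iX_i}(a_i^2\I)=a_i^2\M_i$. Since $m$ is strictly increasing, equality in the first step means equality in~\eqref{mmii} for the vectors $a_iX_i$. This holds exactly when the $X_i$ are Gaussian, and then $\M_i=\Cov(X_i)$. Equality in the second step means that $m$ is affine on the convex hull of the $\M_i$. By Lemma~\ref{lem-concave} and $m(c\I)=c$, this holds exactly when the $\M_i$ are all equal or all multiples of $\I$.

If $\T=\Cov(Z)$ is singular, apply the result to the $X_i^\eps$ with noise covariance $\T+\delta\I$. By~\eqref{dpi} and~\eqref{chain},
\[
0\le I_{X^\eps}(\T+\delta\I)-I_{X^\eps}(\T)\le\tfrac n2\log(1+\delta/\eps)
\]
for every $X$. Let $\delta\to0$, and then let $\eps\to0$ using Lemma~\ref{lem-mi}.
\end{proof}

\subsection{The Range of Noise Levels}

One may also measure each vector against its own noise level. Put $M_t(X)=t/(e^{\frac2nI_X(t\I)}-1)$.

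\begin{proposition}\label{prop-range}
Let $t,t_1,t_2>0$. If $t\ge t_1+t_2$, then
\begin{equation}\label{range}
M_t(X_1+X_2)\ge M_{t_1}(X_1)+M_{t_2}(X_2)
\end{equation}
for all independent $n$-vectors $X_1,X_2$. For $n\ge2$, the condition $t\ge t_1+t_2$ is also necessary.
\end{proposition}

\begin{proof}
We have $M_t(X)=t\,m(\M_X(t\I)/t)$. Let $t\ge t_1+t_2$ and $\M_i=\M_{X_i}(t_i\I)$. By Theorem~\ref{th-matrix}, the left side of~\eqref{range} is at least $t\,m((\M_1+\M_2)/t)$. By concavity and $m(0)=0$, this is at least $\sum_it_i\,m(\M_i/t_i)$.

Now let $n\ge2$ and $\theta=(t_1+t_2)/t>1$. Take $X_i$ Gaussian of covariance $t_i\C$, where $\C>0$ is not a multiple of $\I$. The left side of~\eqref{range} is $t\,m(\theta\C)$ and the right side is $t\theta\,m(\C)$. The former is smaller, since $s\mapsto m(s\C)$ is strictly concave and vanishes at $0$.
\end{proof}

\section{A Matrix-Valued Entropy Power}\label{sec-epi}

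\subsection{Background}

Let $X=(X_i)_i$ have independent blocks with finite entropies and second moments. Aras and Courtade~\cite[Thm.~1]{AC} proved that, given linear maps $\B_j$ and weights $d_j>0$, there are independent Gaussian vectors $\widetilde X_i$ with $h(\widetilde X_i)=h(X_i)$ such that
\begin{equation}\label{ac}
\sum_jd_j\,h(\B_jX)\ge\sum_jd_j\,h(\B_j\widetilde X).
\end{equation}
This contains the inequalities of~\cite{ZF,AJN}. Their theorem also covers dependent couplings of the $X_i$, which we do not consider. In~\eqref{ac}, the covariance of $\widetilde X_i$ may depend on the maps, the weights and the other blocks. We show that it can be chosen as a function of the law of $X_i$ alone, and that this function satisfies a matrix EPI.

\subsection{The EPI in the Positive Semidefinite Order}

In this section all vectors satisfy $\E\log(1+\|X\|)<\infty$. Then $h(X)\in[-\infty,+\infty)$ is well defined, with the value $-\infty$ if there is no density. For $\T>0$, the entropy $h(X+Z_\T)$ is finite and $I_X(\T)=h(X+Z_\T)-h(X)$~\cite[Prop.~1, Lemma~1]{Rioul}.

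\begin{theorem}[Matrix-Valued EPI]\label{th-epi}
The limit $\N(X)=\lim_{s\to\infty}\M_X(s\T)$ exists, does not depend on $\T>0$, and satisfies
\[
|\N(X)|^{1/n}=N(X),\qquad\N(\A X)\ge\A\N(X)\A^\top
\]
for every $\A$ of full row rank. If $X=(X_i)_i$ has independent blocks, then $\N(X)=\diag(\N(X_i))_i$. Property~(d) of Theorem~\ref{th-matrix} holds for $\N(X)$. In particular, for independent $n$-vectors,
\begin{equation}\label{mepi}
\N\Bigl(\sum_iX_i\Bigr)\ge\sum_i\N(X_i).
\end{equation}
\end{theorem}

\begin{proof}
We first check that $\eta(s)=I(X;X+Z_{s\I})$ tends to zero as $s\to\infty$. Let $W$ be a nearest point of $\mathbb Z^n$ to $X/\sqrt s$, so that $\|W\|\le2\|X\|/\sqrt s$. Conditioning on $W$ and using the Gaussian capacity bound gives
\[
\eta(s)\le H(W)+\tfrac12\E\|X/\sqrt s-W\|^2.
\]
The last term tends to zero by bounded convergence. For $\lambda>n$, Gibbs' inequality gives
\[
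H(W)\le\lambda\,\E\log(1+\|W\|)+\log\sum_{w\in\mathbb Z^n}(1+\|w\|)^{-\lambda}.
\]
Letting $s\to\infty$ and then $\lambda\to\infty$ shows that $H(W)\to0$.

If $h(X)$ is finite, \eqref{det} can be written
\[
\bigl|\M_X(s\I)^{-1}+s^{-1}\I\bigr|=N(X)^{-n}e^{2\eta(s)}.
\]
The matrix $\M_X(s\I)^{-1}$ is nonincreasing in $s$. Its limit has determinant $N(X)^{-n}>0$, and $\N(X)$ is the inverse of this limit. If $h(X)=-\infty$, the matrices $\M_X(s\I)$ are singular and nondecreasing. They are bounded by $\N(X^\eps)$, since the limit in~\eqref{extension} is decreasing. So they converge to a singular matrix, as required.

Any $\T>0$ lies between two positive multiples of $\I$, so by monotonicity the limit is independent of $\T$. The remaining assertions are limits of those in Theorem~\ref{th-matrix}.
\end{proof}

Shannon's EPI follows from~\eqref{mepi} by Minkowski's determinant inequality. For Gaussian summands with nonproportional covariances, all the loss in the EPI occurs in this last step. Taking determinants in Theorem~\ref{th-epi} also gives the following.

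\begin{corollary}\label{cor-universal}
Let $X=(X_i)_i$ have independent blocks, and let the $\widetilde X_i$ be independent Gaussian vectors of covariances $\N(X_i)$. Then $h(\widetilde X_i)=h(X_i)$ for all $i$, and $h(\B X)\ge h(\B\widetilde X)$ for every surjective linear map $\B$.
\end{corollary}

Thus~\eqref{ac} holds term by term, with one $\widetilde X$ for all maps. Since $\N(X)\le\Cov(X)$, the substitution also preserves any constraint $\Cov(X)\le\C$. For Gaussian $Z$ and $\nu\ge0$, it does not decrease $h(X)-\nu h(X+Z)$. This recovers the covariance-constrained EPI of Liu and Viswanath~\cite{LV} in the form treated in~\cite[Sec.~VI]{Rioul}.

\section{Subsets of Independent Vectors}\label{sec-subsets}

\subsection{Background}

Let $X_1,\dots,X_r$ be independent $n$-vectors. Write $X_S=\sum_{i\in S}X_i$, and let $Y$ be the sum of all the $X_i$. Consider a family of nonempty subsets $S$ with weights $\beta_S>0$ such that
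\begin{equation}\label{packing}
\sum_{S\ni i}\beta_S\le1\qquad\text{for every }i.
\end{equation}
Extending the work of Artstein, Ball, Barthe and Naor~\cite{ABBN} and of Madiman and Barron~\cite{MB}, Madiman and Ghassemi~\cite{MG} proved the fractional superadditivity $N(Y)\ge\sum_S\beta_SN(X_S)$. A linearized MII for subsets is stated in~\cite[Sec.~VIII]{Rioul}.

\subsection{Matrix Inequalities for Subsets}

\begin{theorem}\label{th-subsets}
Assume~\eqref{packing}. Let $0<\T_S\le\T$ for all $S$, and $\sum_S\beta_S\T_S\le\T$. Then
\begin{equation}\label{subsets}
\M_Y(\T)\ge\sum_S\beta_S\,\M_{X_S}(\T_S).
\end{equation}
If $\E\log(1+\|X_i\|)<\infty$ for all $i$, then $\N(Y)\ge\sum_S\beta_S\N(X_S)$.
\end{theorem}

The flows of different $X_S$ need not arise as sums of noises attached to the individual $X_i$. We therefore need a version of the variance drop argument of~\cite{ABBN,MB} that allows general noise covariances.

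\begin{lemma}\label{lem-subsets}
Assume~\eqref{packing}. If $0<\K_S\le\K$ for all $S$ and $\sum_S\beta_S\K_S\le\K$, then
\[
\bPhi_Y(\K)\ge\sum_S\beta_S\bPhi_{X_S}(\K_S).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\K_\emptyset=\K-\sum_S\beta_S\K_S$ is positive definite. Add the empty set to the family, with weight $1$ and $X_\emptyset=0$. Now $\sum_S\beta_S\K_S=\K$. After a linear change of coordinates, $\K=\I$.

For each $S$, split $Z=Z_\I$ into independent Gaussian parts $Z_S$ and $Z-Z_S$, with $\Cov(Z_S)=\K_S$. Let $\E_S$ denote conditional expectation given $(X_i)_{i\in S}$ and $Z_S$. We claim that every centered square-integrable function $g$ of $(X_1,\dots,X_r,Z)$ satisfies
\begin{equation}\label{drop}
\sum_S\beta_S\|\E_Sg\|_2^2\le\|g\|_2^2.
\end{equation}
Take Hoeffding's orthogonal decomposition $g=\sum_Ug_U$. Here $g_U$ depends on $(X_i)_{i\in U}$ and $Z$, and has zero mean in each $X_i$ with $i\in U$. Then $\E_Sg=\sum_{U\subset S}\E_Sg_U$, again with orthogonal terms. For $U\ne\emptyset$, condition~\eqref{packing} gives $\sum_{S\supset U}\beta_S\|\E_Sg_U\|_2^2\le\|g_U\|_2^2$.

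The remaining term $g_\emptyset$ is a centered function of $Z$. Represent its Hermite expansion by symmetric $k$-tensors $c_k$, $k\ge1$, normalized so that $\|g_\emptyset\|_2^2=\sum_k\|c_k\|^2$. The generating function of the Hermite polynomials satisfies
\[
\E_S\,e^{u^\top Z-\|u\|^2/2}=e^{u^\top Z_S-u^\top\K_Su/2}.
\]
Therefore
\[
\|\E_Sg_\emptyset\|_2^2=\sum_{k\ge1}\langle c_k,\K_S^{\otimes k}c_k\rangle\le\sum_{k\ge1}\langle c_k,(\K_S\otimes\I^{\otimes(k-1)})c_k\rangle,
\]
where we used $0\le\K_S\le\I$. Summing with weights $\beta_S$ gives $\|g_\emptyset\|_2^2$ on the right. This proves~\eqref{drop}.

Let $\rho$ and $\rho_S$ be the score vectors of $Y+Z$ and $X_S+Z_S$, with covariances $\J$ and $\J_S$. The vector $Y+Z$ is $X_S+Z_S$ plus an independent vector. Hence $\rho=\E(\rho_S|Y+Z)$ and $\E(\rho\rho_S^\top)=\J$. Take $g=v^\top\rho$. Projecting $\E_Sg$ on the components of $\rho_S$ gives $\|\E_Sg\|_2^2\ge v^\top\J\J_S^{-1}\J v$. Since $\|g\|_2^2=v^\top\J v$, inequality~\eqref{drop} yields $\sum_S\beta_S\J_S^{-1}\le\J^{-1}$. Subtracting $\sum_S\beta_S\K_S=\K$ proves the lemma, since $\bPhi_{X_\emptyset}=0$.
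\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-subsets}]
By~\eqref{extension} we may replace each $X_i$ by $X_i^\eps$, and so assume regularity. Let $\K_S$ be the flow of $X_S$ from $\T_S$, and let $\K'$ be any flow of $Y$ with $\K'(0)>\T$.

Fix $S$. Lemma~\ref{lem-subsets}, for this set alone with weight $1$, gives $\bPhi_Y(\K)\ge\bPhi_{X_S}(\K_S(t))$ whenever $\K\ge\K_S(t)$. Lemma~\ref{lem-compare}, with $X=X_S$, $\A=\I$ and $\T'=\K'(0)$, then shows that $\K'(t)\ge\K_S(t)$ for all $t$.

Now let $X$ have independent blocks indexed by the family, the block $S$ having the law of $X_S$. Its flow from $\diag(\T_S)_S$ is $\diag(\K_S(t))_S$. With $\A=(\sqrt{\beta_S}\,\I)_S$, the matrices in Lemma~\ref{lem-compare} are
\[
\HH=\sum_S\beta_S\K_S,\qquad\bPsi=\sum_S\beta_S\bPhi_{X_S}(\K_S).
\]
Since $\K'\ge\K_S$ for all $S$, assumption~\eqref{hyp} is exactly Lemma~\ref{lem-subsets}. Lemma~\ref{lem-compare} gives~\eqref{subsets}. To obtain the inequality for $\N$, multiply all noise covariances by $s$ and let $s\to\infty$.
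\end{proof}

For i.i.d.\ summands, take all subsets of size $r-1$ with weight $1/(r-1)$. This shows that the matrix $\N\bigl((X_1+\dots+X_r)/\sqrt r\bigr)$ is nondecreasing in $r$. Its determinant gives the monotonicity of entropy in the central limit theorem~\cite{ABBN}.

For the scalar form, let $\sum_ia_i^2=1$ with all $a_i\ne0$, and put $b_S^2=\sum_{i\in S}a_i^2$. Apply~\eqref{subsets} to the vectors $a_iX_i$ with $\T=\I$ and $\T_S=b_S^2\I$. Since $\sum_S\beta_Sb_S^2\le1$, the argument for Theorem~\ref{th-scalar} gives
\[
\mu\Bigl(\sum_ia_iX_i\Bigr)\ge\sum_S\beta_Sb_S^2\;\mu\Bigl(\frac1{b_S}\sum_{i\in S}a_iX_i\Bigr).
\]
This improves the MII for subsets of~\cite[Sec.~VIII]{Rioul} in the same way that~\eqref{mpi} improves~\eqref{mii}.

\section{Open Questions}\label{sec-open}

\subsection{Smaller Noise in Dimension One}
The MII corresponds to $t=t_1+t_2$ in~\eqref{range}. Proposition~\ref{prop-range} shows that $t$ cannot be lowered when $n\ge2$, but its counterexample has no analogue for $n=1$. We have neither proved nor disproved that
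\[
M_t(X_1+X_2)\ge M_t(X_1)+M_t(X_2)
\]
for independent real random variables. The limits $t\to0$ and $t\to\infty$ are the FII and the EPI.

\subsection{Uniqueness}
For $n=1$, the matrices $\M_X(\T)$ and $\N(X)$ are determined by the mutual information and the entropy. For $n\ge2$, we do not know whether the properties in Theorems~\ref{th-matrix} and~\ref{th-epi} determine them. A variational description of $\N(X)$ that does not refer to the flow~\eqref{flow} would also be of interest.

\end{document}
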